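\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{question}{Question}
\newtheorem*{con}{Conventions}

\def\bydef{\coloneqq}
\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\renewcommand{\P}{\mathbf{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Slopes of derived subspaces]{Slopes of derived subspaces. Applications in intermediate hyperbolicity of Fermat hypersurfaces.}
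\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using generalized Wronskians, Etesse showed that a holomorphic map of rank \(p\) from \(\C^{p}\) to the Fermat hypersurface of degree \(\delta\) in \(\P^{N}\) is algebraically degenerate when \(\delta>(N+1)(N-p)\). We replace the Wronskian by a sequence of Harder--Narasimhan filtrations, and we study how differentiation carries each of them into the next.

This lowers the bound for every \(2\leq p\leq N-2\), and turns the product into a maximum: it suffices that \(\delta>\max\{N,(N-p)^{2}\}+27(N-p)^{3/2}\). When \(N-p\) is small compared with \(\sqrt{N}\), it even suffices that \(\delta>N+5(N-p)\). These results hold for families of entire curves \(\C\times\B^{p-1}\to\P^{N}\), and they describe the degeneracy precisely. In this form, they are asymptotically optimal for \(N-p\leq\sqrt{N}\), and optimal up to a factor \(4+o(1)\) for all \(p\).
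\end{abstract}

\maketitle

\section*{Introduction}

Wronskians have been the main tool for studying holomorphic maps to the Fermat hypersurface
\[
H\bydef\{X_{0}^{\delta}+\dotsb+X_{N}^{\delta}=0\}\subset\P^{N}
\]
since the work of Cartan \cite{Cartan} in 1933. As Green showed in \cite{Green}, if \(\delta>N^{2}-1\), then every entire curve in \(H\) lies in a linear subspace of dimension at most \(\lfloor\frac{N-1}{2}\rfloor\). The Green--Griffiths conjecture predicts algebraic degeneracy for all \(\delta\geq N+2\). It was recently proved for surfaces by Guo, Hou and Xie \cite{GHX}, and it remains open in higher dimension.

In \cite{Etesse}, Etesse introduced geometric generalized Wronskians, and proved that those attached to full sets detect linear independence. No full set can be removed from this criterion, by a theorem of Walker \cite{Walker}. We are concerned here with the degree bound that Etesse deduced from it.

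\begin{theorem*}[{\cite[Main Theorem II]{Etesse}}]
Let \(1\leq p\leq N-1\). If \(\delta>(N+1)(N-p)\), then the image of a non-degenerate holomorphic map \(\C^{p}\to H\) is never Zariski dense in \(H\).
\end{theorem*}

The same bound comes out of the truncated second main theorem in several variables, which rests on a result of Fujimoto \cite{Fujimoto}: see \cite{Huynh1}. Under the same hypothesis, Huynh \cite{Huynh2} proved that the image lies in a linear subspace of dimension at most \(\lfloor\frac{N-1}{2}\rfloor\). To our knowledge, the bound itself has not been lowered for any \(2\leq p\leq N-2\).

We lower it while keeping Huynh's conclusion, and we only ask that one of the \(p\) variables runs over \(\C\). For such families of entire curves, the conclusion takes the following form.

\begin{definition*}
A holomorphic map \(f=[f_{0}:\dotsb:f_{N}]\colon\C\times\B^{p-1}\to H\) \textsl{splits} if \(\{0,\dotsc,N\}\) has a partition such that, for each part \(I\), one has \(\sum_{i\in I}f_{i}^{\delta}=0\), and the quotients of the non-zero \(f_{i}\), \(i\in I\), do not depend on the first variable.
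\end{definition*}

If a non-degenerate map splits, then at least two parts carry non-zero functions. Its image therefore lies in a hypersurface \(\{\sum_{i\in I}X_{i}^{\delta}=0\}\) of \(H\). Moreover, each such part has at least two elements, so each curve of the family lies in a linear subspace of \(H\) of dimension at most \(\lfloor\frac{N-1}{2}\rfloor\). For a map defined on \(\C^{p}\), one can choose linear coordinates in which every non-constant quotient \(f_{i}/f_{j}\) depends on the first variable. Splitting then puts the whole image in one such subspace. Hence our first two theorems give the conclusions of \cite{Etesse} and \cite{Huynh2}.

Throughout, we write
\[
k\bydef N-p,\qquad \ell(p)\bydef\min_{j\in\N_{\geq1}}\Big(j+\frac{p+1}{j}\Big)<2\sqrt{p+1}+1.
\]

\begin{theorem*}[Main Theorem I]
Let \(1\leq p\leq N-1\), and suppose that
\[
\delta>N+1+(k-1)\big(k-1+\ell(p)\big).
\]
Then every non-degenerate holomorphic map \(\C\times\B^{p-1}\to H\) splits.
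\end{theorem*}

The choice \(j=1\) gives exactly \((N+1)(N-p)\), and the choice \(j=2\) is strictly better for all \(2\leq p\leq N-2\). The new bound is roughly \((k+\sqrt{p})^{2}\). With a finer argument, the two contributions no longer add up.

\begin{theorem*}[Main Theorem II]
Let \(1\leq p\leq N-1\), and suppose that for some integer \(t\geq2\),
\[
\delta>\max\Big\{N+(t+3)k,\ \Big(1+\frac1t\Big)^{2}k^{2}+10(t+1)k\Big\}.
\]
Then every non-degenerate holomorphic map \(\C\times\B^{p-1}\to H\) splits. In particular, splitting holds under either of the conditions
\[
\delta>\max\big\{N+5k,\ \tfrac94k^{2}+30k\big\},\qquad\delta>\max\{N,k^{2}\}+27k^{3/2}.
\]
\end{theorem*}

For \(k\) fixed and \(N\) large, the previous bound was about \(k\) times the Green--Griffiths threshold \(N+2\), whereas ours exceeds it by an additive constant. Neither term of the maximum can be dropped.

\begin{theorem*}[Main Theorem III]
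Let \(1\leq p\leq N-1\), and let \(\delta_{0}(N,p)\) be the largest degree for which some non-degenerate holomorphic map \(\C\times\B^{p-1}\to H\) does not split. Then
\[
\max\Big\{N,\Big\lfloor\frac{(k+1)^{2}}{4}\Big\rfloor\Big\}\leq\delta_{0}(N,p)\leq\max\{N,k^{2}\}+27k^{3/2}.
\]
\end{theorem*}

As \(N\to\infty\), this gives \(\delta_{0}(N,p)\sim N\) for \(k\leq\sqrt N\), and it determines \(\delta_{0}(N,p)\) up to a factor \(4+o(1)\), uniformly in \(p\). The lower bound adapts classical examples, and it concerns the splitting of families. For algebraic degeneracy alone, we do not reach the conjectural bound \(N+2\) when \(p<N-1\). For \(p=1\), we only recover Green's theorem.

Here is the idea of the proofs. For each integer \(m\), we consider the dual \(U_{m}\) of the space of syzygies of \(f_{0}^{m},\dotsc,f_{N}^{m}\). When \(\delta\) is large, the first derivatives of \(f\) produce a subspace of large slope in \(U_{\delta-1}\). Differentiation sends it to larger and larger subspaces of \(U_{\delta},U_{\delta+1},\dotsc\) with no loss of slope, until an elementary upper bound on degrees is violated. For Main Theorem II, we show that the poles of the subspace give an extra gain at each step.

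The general tools are borrowed. Harder--Narasimhan filtrations are used in Diophantine approximation in \cite{FW}, and over fields with a product formula in \cite{CM}. Obtaining an exact product formula from Nevanlinna theory through an ultrafilter is an idea from the theory of globally valued fields \cite{GVF}. Bounding slopes by a second fundamental form is the mechanism of the Grauert--M\"ulich theorem. The use of Kempf's flags for tensor products comes from \cite{RR} and \cite{Chen}.

\subsubsection*{Organization of the paper.}\mbox{}

Sections~\ref{sse: places} and~\ref{sse: slopes} set up degrees and slopes, and Section~\ref{sse: U} introduces the spaces \(U_{m}\).

Sections~\ref{sse: interlacing} and~\ref{sse: log} contain the two estimates on derived subspaces which form the core of the paper.

Sections~\ref{sse: first}, \ref{sse: second} and~\ref{sse: examples} prove Main Theorems I, II and III respectively.

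Appendix~\ref{app: Nevanlinna} contains what we need from Nevanlinna theory, and Appendix~\ref{app: Kempf} what we need from invariant theory.

\begin{con}
A map from a manifold of dimension \(p\) is \textsl{non-degenerate} if its differential has rank \(p\) somewhere, and \(\B^{p-1}\) is the unit ball of \(\C^{p-1}\). After rescaling the coordinates, our results apply to \(\{\sum a_{i}X_{i}^{\delta}=0\}\) whenever all the \(a_{i}\) are non-zero.
\end{con}

\section{Slopes of derived subspaces}
\label{se: slopes}

\subsection{Minimal solutions and places}
\label{sse: places}
We first reduce to a Fermat equation with no other linear relation between its terms, and we attach to it a field with a product formula.

\begin{definition}[Minimal solutions]
A \textsl{minimal solution of type \((N,p)\)} consists of holomorphic functions \(f_{0},\dotsc,f_{N}\) on \(\C\times\B^{n-1}\), for some \(n\geq1\), such that:
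\begin{enumerate}[(i)]
\item \(\sum_{i}f_{i}^{\delta}=0\), and up to a scalar this is the only \(\C\)-linear relation between the \(f_{i}^{\delta}\);
\item the meromorphic map \(f=[f_{0}:\dotsb:f_{N}]\) has generic rank \(p\), and depends on the first variable \(z_{1}\).
\end{enumerate}
\end{definition}

In particular no \(f_{i}\) is zero, and \(1\leq p\leq N-1\).

\begin{lemma}
\label{lemma: reduction}
If a non-degenerate map \(f\colon\C\times\B^{p-1}\to H\) does not split, then there is a minimal solution of type \((N',p')\), with \(N'\leq N\), \(p'\leq p\) and \(N'-p'\leq N-p\).
\end{lemma}
\begin{proof}
Put two non-zero \(f_{i}\) in the same part when their quotient does not depend on \(z_{1}\), and put each zero function in a part of its own. The Fermat relation is a linear combination of relations with minimal support. If each of these were supported in a single part, \(f\) would split. So one of them has a support \(I\) which meets two parts. After multiplication by constants, the \(f_{i}\), \(i\in I\), form a minimal solution, with \(N'=|I|-1\). Forgetting \(N-N'\) coordinates lowers the rank by at most \(N-N'\), which gives the inequalities.
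\end{proof}

Until the end of Section~\ref{se: slopes}, we fix a minimal solution of type \((N,p)\). Restrict the last \(n-1\) variables to a small polydisc around a general point, rescale them, replace \(z_{1}\) by \(e^{z_{1}}\), and divide the \(f_{i}\) by their common factor. This changes neither the rank nor the linear relations. We may thus suppose that the \(f_{i}\) are holomorphic and without common divisor on
\[
Y\bydef\C\times\{|z|<3\}^{n-1},
\]
and that the entire curve \(z_{1}\mapsto f(z_{1},0)\) is transcendental. Note that every divisor on \(Y\) is principal.

Let \(\MM\) be the field of meromorphic functions on \(Y\), with its derivations \(\partial_{1},\dotsc,\partial_{n}\). A \textsl{finite place} is an irreducible hypersurface \(v\) of \(Y\). It has a reduced equation \(\pi_{v}\), a valuation ring \(\O_{v}\subset\MM\), and an absolute value \(|h|_{v}\bydef e^{-\ord_{v}h}\). An \textsl{infinite place} is a point \(v\in Y\), and then \(|h|_{v}\bydef|h(v)|\). We always allow ourselves to ignore the points of a proper analytic subset. Set
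\[
\lambda_{i}(v)\bydef\log\frac{\max_{j}|f_{j}|_{v}}{|f_{i}|_{v}}\geq0.
\]
One has \(\min_{i}\lambda_{i}=0\) everywhere, and \(\lambda_{i}(v)=\ord_{v}f_{i}\) at finite places.

Given a subfield \(K\subset\MM\), call a Borel function on the set of places \textsl{moderate} if its absolute value is bounded by a finite sum of functions \(\big|\log|h|_{v}\big|\) with \(h\in K^{*}\). The following statement is proved in Appendix~\ref{app: Nevanlinna}.

\begin{proposition}
\label{prop: average}
There exist a subfield \(K\subset\MM\), containing \(\C\) and the \(f_{i}/f_{j}\) and stable under the \(\partial_{a}\), and a positive linear functional \(\av{\cdot}\) on moderate functions, such that:
\begin{enumerate}[(i)]
\item \(\av{\log|h|}=0\) for \(h\in K^{*}\);
\item \(\av{\lambda_{i}}=1\) for \(0\leq i\leq N\);
\item \(\av{1_{\infty}\log^{+}|\partial_{a}h/h|}=0\) for \(h\in K^{*}\) and \(1\leq a\leq n\), where \(1_{\infty}\) is the indicator function of the infinite places.
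\end{enumerate}
\end{proposition}

Taking \(h=2\) in (i) gives \(\av{1_{\infty}}=0\), so bounded errors at the infinite places do not matter. Let \(D\) be the set of finite places where some \(f_{i}\) vanishes. For \(\Sigma\subset D\), put \(\NN(\Sigma)\bydef\av{1_{\Sigma}}\). Since \(1_{D}\leq\sum\lambda_{i}\), one has \(\NN(\Sigma)\leq N+1\).

\subsection{Metrized spaces and slopes}
\label{sse: slopes}
A \textsl{metrized space} is a finite dimensional \(K\)-vector space \(E\) with the following data. At each finite place \(v\), it has an \(\O_{v}\)-lattice \(E_{v}\subset E\otimes_{K}\MM\), which defines a norm. At each infinite place, it has a hermitian norm on the fibre. In a basis of \(E\), these norms must depend measurably on \(v\), and be within a factor \(e^{\varphi}\) of the standard norms of \(K^{\dim E}\), for some moderate \(\varphi\). Subspaces, quotients, duals, and tensor and exterior products inherit such a structure. The \textsl{degree}
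\[
\deg E\bydef-\av{\log\|e_{1}\wedge\dotsb\wedge e_{\dim E}\|}
\]
does not depend on the basis \((e_{i})\), by Proposition~\ref{prop: average}(i). The \textsl{slope} of \(E\neq0\) is \(\deg E/\dim E\). The degree is additive in exact sequences and changes sign under duality. In particular, a subspace \(O\subset E^{*}\) satisfies \(\deg O^{\perp}=\deg O+\deg E\).

A linear map \(\Phi\) is a \textsl{contraction} if \(\av{\log^{+}\|\Phi\|}=0\). A bijective contraction \(E\to E'\) gives \(\deg E\leq\deg E'\). By projecting onto coordinates, one sees that subspaces of the standard space have degree \(\leq0\). Hence the degrees of the subspaces of any \(E\) are bounded above. The contraction \(M/(M\cap M')\to(M+M')/M'\) gives
\begin{equation}
\label{eq: supermodular}
\deg(M+M')+\deg(M\cap M')\geq\deg M+\deg M'.
\end{equation}

These two facts yield the Harder--Narasimhan filtration in the usual way. For \(\kappa\in\mathbb{R}\), the function \(M\mapsto\deg M-\kappa\dim M\) attains its supremum. Indeed, consider the largest dimension in which the supremum is approached: by \eqref{eq: supermodular}, two subspaces of this dimension whose values are close enough to the supremum coincide. Let \(F^{\kappa}E\) be the largest maximizer.

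Write \(\mu_{\min}(E)\geq\kappa\) if every non-zero quotient of \(E\) has slope \(\geq\kappa\). This property is stable under extensions and under surjective contractions, and \(F^{\kappa}E\) is the largest subspace of \(E\) having it. The \textsl{slopes} \(\kappa_{1}\geq\dotsb\geq\kappa_{\dim E}\) of \(E\) are defined by \(\dim F^{\kappa}E=\#\{\nu\mid\kappa_{\nu}\geq\kappa\}\). A subspace of dimension \(b\) has degree at most \(\kappa_{1}+\dotsb+\kappa_{b}\), with equality for the subspaces \(F^{\kappa}E\).

We also need the following form of the tensor product theorem, proved in Appendix~\ref{app: Kempf}. It will be important that the filtrations do not depend on the norms.

\begin{lemma}
\label{lemma: Kempf}
Let \(E_{1},E_{2},E_{3}\) be finite dimensional \(K\)-vector spaces, and let \(0\neq\Phi\in E_{1}\otimes E_{2}\otimes E_{3}\). There are decreasing families of subspaces \(E_{l}(u)\subset E_{l}\), \(u\geq0\), with \(\int_{0}^{\infty}\dim E_{l}(u)\,du=1\) for each \(l\), such that
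\[
\sum_{l=1}^{3}\int_{0}^{\infty}\deg E_{l}(u)\,du\geq0
\]
for all metrized structures on the \(E_{l}\) for which \(\av{\log^{+}\|\Phi\|}=0\).
\end{lemma}

\subsection{The spaces \texorpdfstring{\(U_{m}\)}{Um}}
\label{sse: U}
Put \(\one\bydef(1,\dotsc,1)\) and \(U\bydef K^{N+1}/K\one\). Let \(m\in\N\) and \(\Theta\subset D\), and write
\[
\theta\bydef\frac{\NN(\Theta)}{N+1}\in[0,1].
\]
Define \(w_{i}\bydef m\lambda_{i}\) outside \(\Theta\), and \(w_{i}\bydef0\) on \(\Theta\). Give \(K^{N+1}\) the norms
\[
\|c\|_{v}\bydef\max_{i}|c_{i}|_{v}e^{-w_{i}(v)},
\]
with the maximum replaced by the \(\ell^{2}\)-norm at infinite places. The lattice at a finite place thus allows \(c_{i}\) a pole of order \(w_{i}(v)\). We denote by \(U_{m,\Theta}\) the space \(U\) with the quotient norms, and we put \(U_{m}\bydef U_{m,\emptyset}\). As \(\min_{i}w_{i}=0\), the line \(K\one\) has degree zero. Hence \(\deg U_{m}=m(N+1)\), and a subspace \(M\subset U\) has the same degree as its preimage \(\tilde M\subset K^{N+1}\).

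\begin{lemma}
\label{lemma: upper}
A subspace \(M\subset U_{m,\Theta}\) of dimension \(b\) has degree at most \(m(b+1-\theta)\). The same bound holds for the sum of the first \(b\) slopes of \(U_{m,\Theta}\).
\end{lemma}
\begin{proof}
Each \(\av{w_{i}}\) is at most \(m\). Since \(\sum\lambda_{i}\geq1\) on \(\Theta\), some index \(i_{0}\) satisfies \(\av{w_{i_{0}}}\leq m(1-\theta)\). As \(\one\in\tilde M\), there is a set \(J\ni i_{0}\) of \(b+1\) indices such that the projection \(\tilde M\to K^{J}\) is bijective. It is a contraction, so \(\deg M\leq\sum_{i\in J}\av{w_{i}}\). The second assertion follows by linear interpolation between the steps of the Harder--Narasimhan filtration.
\end{proof}

The derivations act on \(U\) coordinatewise.

\begin{definition}[Derived subspace, constant subspace]
The \textsl{derived subspace} of \(M\subset U_{m,\Theta}\) is
\[
M^{+}\bydef M+\sum_{a}K\cdot\partial_{a}M,
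\]
with the norms induced by \(U_{m+1,\Theta}\). The subspace \(M\) is \textsl{constant} if \(\tilde M\) is spanned by vectors of \(\C^{N+1}\).
\end{definition}

If \(\tilde M\to K^{J}\) is bijective, let \((c^{J,i})_{i\in J}\) be the basis of \(\tilde M\) lifting the standard one. The coordinates of \(\partial_{a}c^{J,i}\) indexed by \(J\) vanish. It follows that a subspace of \(K^{N+1}\) is stable under the derivations exactly when it is defined over \(\C\). So \(\dim M^{+}>\dim M\) unless \(M\) is constant.

Let \(T\bydef\bigoplus_{a}K\partial_{a}\), with the standard norms.

\begin{lemma}
\label{lemma: derived}
Let \(M\subset U_{m,\Theta}\), and give \(R\bydef M^{+}/M\) the quotient norms of \(M^{+}\). The map
\[
\Phi\colon T\otimes M\to R,\qquad\xi\otimes c\mapsto\xi(c),
\]
is a surjective contraction. If \(\mu_{\min}(M)\geq\kappa\), then \(\mu_{\min}(M^{+})\geq\kappa\) and
\[
\deg M^{+}\geq\deg M+\kappa\dim R.
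\]
\end{lemma}
\begin{proof}
The map is \(K\)-linear by the Leibniz rule. At a finite place, \(\partial_{a}\) preserves \(\O_{v}\) and raises the order of a pole by at most one. So it sends the lattice of \(U_{m,\Theta}\) into that of \(U_{m+1,\Theta}\).

At an infinite place, choose \(J\) so that the corresponding weighted Pl\"ucker coordinate of \(\tilde M\) is largest. By Cramer's rule, \(\|c^{J,i}\|\leq\sqrt{N+1}\,e^{-w_{i}}\). A vector \(c=\sum_{i\in J}c_{i}c^{J,i}\) is sent by \(\partial_{a}\) to the class of \(\sum c_{i}\partial_{a}c^{J,i}\). Passing from \(m\) to \(m+1\) only decreases norms. Hence \(\|\Phi\|\leq C\max|\partial_{a}h/h|\), where \(h\) runs over the finitely many non-zero coordinates of all the \(c^{J,i}\). Proposition~\ref{prop: average}(iii) shows that \(\Phi\) is a contraction.

The last assertions follow, since \(T\otimes M=M^{\oplus n}\) and the inclusion \(M\to M^{+}\) is a contraction.
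\end{proof}

We now use the Fermat equation. The dual \(U_{m}^{*}\) is the hyperplane \(\{\sum y_{i}=0\}\) of \(K^{N+1}\), normed by the weights \(|y_{i}|_{v}e^{m\lambda_{i}(v)}\). It contains the vector
\[
g\bydef f_{0}^{-\delta}(f_{0}^{\delta},\dotsc,f_{N}^{\delta}).
\]
The next lemma is the Wronskian estimate of \cite{Fujimoto} and \cite{Etesse}, in the language of slopes.

\begin{lemma}
\label{lemma: osculating}
\begin{enumerate}[(i)]
\item The space \(U_{\delta-1}\) has a subspace of dimension \(k-1\) and of degree at least \(k\delta-N-1\).
\item If \(\delta>k\), every non-zero constant subspace of \(U_{m,\Theta}\) has slope at most \(\frac{m\delta}{\delta-k}\).
\end{enumerate}
\end{lemma}
\begin{proof}
For \(l\leq\delta\), let \(O_{l}\subset U_{\delta-l}^{*}\) be the span of the \(\partial^{\alpha}g\) with \(|\alpha|\leq l\). We claim that \(\mu_{\min}(O_{l})\geq-\delta\). Filter \(O_{l}\) by adding these vectors one at a time, by increasing \(|\alpha|\). Modulo derivatives of lower order, the Leibniz rule gives
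\[
\partial^{\alpha}g\equiv f_{0}^{-\delta}\big(\partial^{\alpha}(f_{0}^{\delta}),\dotsc,\partial^{\alpha}(f_{N}^{\delta})\big).
\]
As \(\ord_{v}\partial^{\alpha}(f_{i}^{\delta})\geq(\delta-l)\lambda_{i}(v)\), the class of \(\partial^{\alpha}g\) has norm at most \(e^{\delta\lambda_{0}}\) at finite places. At infinite places, one has \(|g_{i}|e^{(\delta-l)\lambda_{i}}\leq e^{\delta\lambda_{0}}\). By Proposition~\ref{prop: average}(iii), the same bound holds for \(\partial^{\alpha}g\), up to a factor whose logarithm has average zero. Each non-zero graded line thus has degree at least \(-\delta\), which proves the claim.

Since \(f\) has rank \(p\), one has \(\dim O_{1}=p+1\). So \(O_{1}^{\perp}\) has dimension \(k-1\), and degree at least \((\delta-1)(N+1)-\delta(p+1)\). This is (i).

If \(O_{l}=O_{l+1}\), this space is defined over \(\C\) and contains \(g\), so it equals \(U^{*}\) by minimality of the solution. Hence \(O_{k}=U^{*}\), and all subspaces of \(U_{\delta-k}\) have slope at most \(\delta\). The degree in \(U_{m}\) of a constant subspace \(M\) is \(m\av{\min_{J}\sum_{i\in J}\lambda_{i}}\), where \(J\) runs over the non-zero Pl\"ucker coordinates of \(\tilde M\). It is proportional to \(m\), and it can only decrease when one passes to \(U_{m,\Theta}\). This gives (ii).
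\end{proof}

\subsection{Interlacing of slopes}
\label{sse: interlacing}
By the last lemma, a subspace of large slope cannot be constant. Each differentiation therefore creates one more large slope.

\begin{proposition}
\label{prop: interlacing}
Suppose that \(\delta>k\), and let \(j\in\N_{\geq1}\). If \(U_{m,\Theta}\) has a subspace of dimension \(b\geq1\) and of slope at least \(\kappa\), where
\[
\kappa>\frac{(m+j-1)\delta}{\delta-k},
\]
then \((b+j)\kappa\leq(m+j)(b+j+1-\theta)\).
\end{proposition}
\begin{proof}
We show by induction on \(0\leq i\leq j\) that \(b+i\leq N\), and that the first \(b+i\) slopes of \(U_{m+i,\Theta}\) have mean at least \(\kappa\). The case \(i=j\) and Lemma~\ref{lemma: upper} then give the result. The case \(i=0\) is the hypothesis.

Suppose the assertion known for some \(i<j\). Let \((\kappa_{\nu})\) and \((\kappa'_{\nu})\) be the slopes of \(U_{m+i,\Theta}\) and of \(U_{m+i+1,\Theta}\). Fix \(\nu\leq b+i\), and let \(M\bydef F^{\kappa_{\nu}}U_{m+i,\Theta}\), so that \(\dim M\geq\nu\). If \(\dim M=\nu\), then the slope of \(M\) is the mean of \(\kappa_{1},\dotsc,\kappa_{\nu}\). It is at least \(\kappa\), so \(M\) is not constant by Lemma~\ref{lemma: osculating}(ii). In every case, \(\dim M^{+}\geq\nu+1\).

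By Lemma~\ref{lemma: derived}, one has \(M^{+}\subset F^{\kappa_{\nu}}U_{m+i+1,\Theta}\). Hence \(\nu+1\leq N\) and \(\kappa'_{\nu+1}\geq\kappa_{\nu}\). Summing over \(\nu\), and adding \(\kappa'_{1}\geq\kappa'_{2}\geq\kappa_{1}\geq\kappa\), gives the assertion for \(i+1\).
\end{proof}

\subsection{The contribution of poles}
\label{sse: log}
We now improve Lemma~\ref{lemma: derived}. A vector field tangent to a pole does not raise its order, whereas a transverse one does, and this difference produces a gain in degree.

Let \(\Omega\bydef T^{*}\). Define \(\Omega(\log D)\) by enlarging the lattice at each \(v\in D\) to
\[
\Omega(\log D)_{v}\bydef\Omega_{v}+\O_{v}\frac{d\pi_{v}}{\pi_{v}},
\]
in which \(\Omega_{v}\) has colength one. Let \(T(-\log D)\) be the dual space. Its lattice at \(v\in D\) consists of the \(\xi\in T_{v}\) such that \(\xi(\pi_{v})\in\pi_{v}\O_{v}\). Such a \(\xi\) preserves \(\pi_{v}^{q}\O_{v}\) for every \(q\in\mathbb{Z}\).

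For a subspace \(S\subset\Omega\), let \(D_{S}\) be the set of \(v\in D\) at which \(\Omega\) and \(\Omega(\log D)\) induce different lattices on \(S\). This set increases with \(S\). We write \(\deg S\) for the degree in \(\Omega\), so that \(\deg S\leq0\). The degree of \(S\) in \(\Omega(\log D)\) is \(\deg S+\NN(D_{S})\). For \(\tau\geq0\), put
\[
\Psi(\tau)\bydef\sup_{S\subset\Omega}\big(\deg S+\NN(D_{S})-\tau\dim S\big).
\]

\begin{lemma}
\label{lemma: gain}
Let \(M\) and \(R\) be metrized spaces with \(\mu_{\min}(M)\geq\kappa\), and let \(\Phi\colon T\otimes M\to R\) be a surjective contraction. Let \(\Sigma\subset D\). Suppose that for each \(v\in\Sigma\), the image of \(T(-\log D)_{v}\otimes M_{v}\) lies in a sublattice \(R'_{v}\subset R_{v}\) of colength one. Then for every \(\tau\geq0\), there is a subspace \(S\subset\Omega\) such that
\begin{equation}
\label{eq: gain}
\deg R-(\kappa-\tau)\dim R+\deg S-\tau\dim S\geq\NN(\Sigma\setminus D_{S}).
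\end{equation}
\end{lemma}
\begin{proof}
We use induction on \(\dim R\). If \(R=0\), then \(\Sigma\) is empty and \(S=0\) works. Otherwise, apply Lemma~\ref{lemma: Kempf} to \(\Phi\in\Omega\otimes M^{*}\otimes R\). Denote by \(S(u)\subset\Omega\) and \(R(u)\subset R\) the first and third filtrations. Subspaces of \(M^{*}\) have slope at most \(-\kappa\), so that
\begin{equation}
\label{eq: Kempf}
\int_{0}^{\infty}\big(\deg S(u)+\deg R(u)\big)\,du\geq\kappa.
\end{equation}
This remains true after any change of the lattices of \(\Omega\) and \(R\) for which \(\Phi\) is still a contraction.

Let \(\Sigma(u)\) be the set of \(v\in\Sigma\) such that \(R(u)_{v}\not\subset R'_{v}\). For \(v\in\Sigma\), the sets \(\{u\mid v\in D_{S(u)}\}\) and \(\{u\mid v\in\Sigma(u)\}\) are initial intervals of \([0,\infty)\). Let \(\alpha(v)\) and \(\gamma(v)\) be their respective lengths. At each \(v\) with \(\gamma(v)>\alpha(v)\), replace the lattices \((\Omega_{v},R_{v})\) by \((\Omega(\log D)_{v},R'_{v})\). By hypothesis, \(\Phi\) is still a contraction. The left side of \eqref{eq: Kempf} decreases by
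\[
\av{1_{\Sigma}\max(\gamma-\alpha,0)}=\int_{0}^{\infty}\NN\big(\Sigma(u)\setminus D_{S(u)}\big)\,du.
\]
Since \(\dim R(u)\) and \(\dim S(u)\) both have integral \(1\), it follows that the function
\[
\deg R(u)-(\kappa-\tau)\dim R(u)+\deg S(u)-\tau\dim S(u)-\NN\big(\Sigma(u)\setminus D_{S(u)}\big),
\]
computed with the original lattices, has a non-negative integral. It is non-positive where \(R(u)=0\). So it is non-negative at some \(u\) with \(R(u)\neq0\). For this \(u\), the inequality \eqref{eq: gain} holds for the triple \((R_{1},\Sigma_{1},S_{1})\bydef(R(u),\Sigma(u),S(u))\).

For \(v\in\Sigma\setminus\Sigma_{1}\), the image of \(R'_{v}\) has colength one in \((R/R_{1})_{v}\). By induction, \eqref{eq: gain} holds for a triple \((R/R_{1},\Sigma\setminus\Sigma_{1},S_{2})\). Put \(S\bydef S_{1}+S_{2}\). Then \(D_{S}\supset D_{S_{1}}\cup D_{S_{2}}\) and \(\dim S\leq\dim S_{1}+\dim S_{2}\). Moreover \(\deg S\geq\deg S_{1}+\deg S_{2}\), by \eqref{eq: supermodular} and because \(\deg(S_{1}\cap S_{2})\leq0\). Adding the two inequalities gives \eqref{eq: gain}.
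\end{proof}

Say that \(M\subset U_{m,\Theta}\) \textsl{has a pole} at a finite place \(v\) if \(M_{v}\not\subset(U_{0})_{v}\). In that case \(M^{+}\) also has a pole at \(v\).

\begin{proposition}
\label{prop: poles}
Let \(M\subset U_{m,\Theta}\) have a pole at every \(v\in D\setminus\Theta\), and suppose that \(\mu_{\min}(M)\geq\kappa\). Then for every \(\tau\geq0\),
\[
\deg M^{+}\geq\deg M+(\kappa-\tau)\dim(M^{+}/M)+\NN(D\setminus\Theta)-\Psi(\tau).
\]
\end{proposition}
\begin{proof}
Let \(M'\) be the space \(M\) with the norms induced by \(U_{m+1,\Theta}\), and let \(R\) and \(\Phi\) be as in Lemma~\ref{lemma: derived}. Then \(\deg M^{+}=\deg M'+\deg R\). Let \(\Sigma\) be the set of \(v\in D\setminus\Theta\) with \(M'_{v}=M_{v}\). The norms of \(M'\) are at most those of \(M\), and its lattice is strictly larger at the other places of \(D\setminus\Theta\). Thus
\[
\deg M'\geq\deg M+\NN(D\setminus\Theta)-\NN(\Sigma).
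\]

Let \(v\in\Sigma\), and let \(q\geq1\) be the least integer such that \(M_{v}\subset L\bydef\pi_{v}^{-q}(U_{0})_{v}\). The lattice \(L\) contains \(M'_{v}\), and it is stable under \(T(-\log D)_{v}\). On the other hand, choose \(a\) such that \(\partial_{a}\pi_{v}\) is a unit at \(v\). Then \(\partial_{a}\) turns a pole of order \(q\) into a pole of order \(q+1\), so \(M^{+}_{v}\not\subset L\). The image of \(T(-\log D)_{v}\otimes M_{v}\) in \(R_{v}=M_{v}^{+}/M'_{v}\) is therefore a proper submodule, and it lies in a sublattice of colength one. Lemma~\ref{lemma: gain} now gives
\[
\deg R\geq(\kappa-\tau)\dim R+\NN(\Sigma)-\Psi(\tau),
\]
and it remains to add the two estimates.
\end{proof}

The loss \(\Psi(\tau)\) is itself controlled by the slopes of \(U_{\delta}\).

\begin{lemma}
\label{lemma: Psi}
Let \(\tau\geq0\), and let \(M\bydef F^{\delta+\tau}U_{\delta}\). Then
\[
\Psi(\tau)\leq\deg M-(\delta+\tau)\dim M+\tau(k-1)+\NN(D)-\delta.
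\]
\end{lemma}
\begin{proof}
Let \(S\subset\Omega\). Its annihilator \(A\subset T(-\log D)\) has degree \(\deg S+\NN(D_{S})-\NN(D)\). The line \(Kg\subset U_{\delta}^{*}\) has degree \(-\delta\), and the map
\[
A\otimes Kg\to U_{\delta}^{*}/Kg,\qquad\xi\otimes g\mapsto\xi(g),
\]
is a contraction. This is checked as in Lemma~\ref{lemma: osculating}, using that \(\ord_{v}\xi(f_{i}^{\delta})\geq\delta\lambda_{i}(v)\) for \(\xi\in T(-\log D)_{v}\). Write its image as \(O/Kg\). Then \(\dim O\geq p+1-\dim S\). The kernel comes from a subspace of \(T(-\log D)\), and such a subspace has degree \(\leq0\). Hence \(\deg O\geq\deg A-\delta\dim O\).

Consequently \(O^{\perp}\subset U_{\delta}\) has dimension at most \(k-1+\dim S\), and degree at least \(\deg A+\delta(\dim O^{\perp}+1)\). By the definition of \(M\),
\[
\deg M-(\delta+\tau)\dim M\geq\deg A+\delta-\tau(k-1+\dim S).
\]
Taking the supremum over \(S\) gives the result.
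\end{proof}

\section{Applications in intermediate hyperbolicity}

The bound of Main Theorem I is non-decreasing in each of \(N\), \(p\) and \(k\). So is the bound of Main Theorem II for fixed \(t\). By Lemma~\ref{lemma: reduction}, it is enough to show that no minimal solution has a degree above these bounds. We do so in the first two parts of this section, and we give examples in the third.

\subsection{A first bound}
\label{sse: first}
Main Theorem I follows from the next statement.

\begin{theorem}
\label{thm: first}
If there is a minimal solution of type \((N,p)\), then
\[
\delta\leq N+1+(k-1)\big(k-1+\ell(p)\big).
\]
\end{theorem}
\begin{proof}
If \(k=1\), Lemma~\ref{lemma: osculating}(i) reads \(0\geq\delta-N-1\). Suppose that \(b\bydef k-1\geq1\), and define \(s\) by \(\delta=N+1+bs\). By the same lemma, \(U_{\delta-1}\) has a subspace of dimension \(b\) and of slope at least \(\delta+s\).

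Let \(j\) realize the minimum \(\ell(p)\). Comparison with \(j=1\) shows that \(j\leq p+1\). We must prove that \(s\leq b+j+\frac{p+1}{j}\), so we may suppose that \(s>b+j\). Since \(N+1=b+p+2>b+j\), one then has \(\delta>k(b+j)\), and therefore
\[
\frac{(\delta+j-2)\delta}{\delta-k}=\delta+\frac{(b+j-1)\delta}{\delta-k}<\delta+b+j<\delta+s.
\]
Proposition~\ref{prop: interlacing} applies with \(m=\delta-1\) and \(\Theta=\emptyset\). It gives
\[
(b+j)(s+1-j)\leq\delta-1+j=bs+(b+j)+p+1.
\]
This simplifies to \(js\leq j(b+j)+p+1\), as required.
\end{proof}

\subsection{A second bound}
\label{sse: second}
We now combine the interlacing of slopes with the contribution of poles.

\begin{theorem}
\label{thm: second}
Let \(t\geq2\) be an integer. If there is a minimal solution of type \((N,p)\), and if \(\delta>N+(t+3)k\), then
\[
\delta\leq\Big(1+\frac1t\Big)^{2}k^{2}+10(t+1)k.
\]
\end{theorem}
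\begin{proof}
Put \(\tau\bydef t+3\), \(j\bydef5t\) and \(q\bydef(1+\frac1t)k\). The hypothesis reads \(\delta-N-1\geq\tau k\). Suppose for a contradiction that \(\delta>q(q+2j)\).

Let \(M\bydef F^{\delta+\tau}U_{\delta}\), which may be zero, and let \(\Theta\) be the set of places of \(D\) where \(M\) has no pole. Then \(U_{\delta}\) and \(U_{\delta,\Theta}\) induce the same norms on \(M\), and from now on we regard \(M\) as a subspace of \(U_{\delta,\Theta}\). Write
\[
b\bydef\dim M,\qquad x\bydef\deg M-\delta b,\qquad Z\bydef\delta(1-\theta)-x.
\]
By Lemma~\ref{lemma: upper}, one has \(Z\geq0\). We first show that \(b\) and \(Z\) are small.

Let \(G\bydef\NN(D\setminus\Theta)-\Psi(\tau)\). Lemma~\ref{lemma: Psi} gives
\begin{equation}
\label{eq: G}
\begin{aligned}
G&\geq\delta-(N+1)\theta-x+\tau(b+1-k)\\
&=Z+(\delta-N-1)\theta+\tau(b+1-k)\\
&\geq Z+\tau(b+1)-\tau k(1-\theta).
\end{aligned}
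\end{equation}
Consider the second derived subspace \(M^{++}\subset U_{\delta+2,\Theta}\), and write
\[
\dim M^{++}=b+r,\qquad\deg M^{++}=\delta(b+r)+x+y.
\]
Two applications of Lemma~\ref{lemma: derived}, with \(\kappa=\delta+\tau\), give \(y\geq\tau r\). Two applications of Proposition~\ref{prop: poles} give \(y\geq2G\). On the other hand, Lemma~\ref{lemma: upper} gives \(y\leq Z+2(b+r+1)\). Therefore
\[
2\Big(1-\frac2\tau\Big)G\leq\Big(1-\frac2\tau\Big)y\leq y-2r\leq Z+2(b+1).
\]
Substituting \eqref{eq: G}, we obtain
\[
(\tau-3)(b+1)+\Big(\frac12-\frac2\tau\Big)Z\leq(\tau-2)k(1-\theta).
\]
Since \(\tau\geq5\), the coefficient of \(Z\) is at least \(\frac1{10}\). After division by \(t\), this yields
\begin{equation}
\label{eq: Q}
Q\bydef b+1+\frac{Z}{2j}\leq q(1-\theta).
\end{equation}
In particular \(\theta<1\) and \(Q\leq q\).

Next, we show that
\begin{equation}
\label{eq: x}
x\leq bj+b\max\Big\{k,\ b+1+\frac Zj\Big\}.
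\end{equation}
We may suppose that \(b\geq1\), and that \(s\bydef x/b\) is greater than \(k+j\). As \(\delta>k(k+j)\), one has
\[
\frac{(\delta+j-1)\delta}{\delta-k}=\delta+\frac{(k+j-1)\delta}{\delta-k}<\delta+k+j<\delta+s.
\]
So Proposition~\ref{prop: interlacing} applies to \(M\), with \(m=\delta\). It gives
\[
(b+j)(s-j)\leq(\delta+j)(1-\theta)\leq bs+Z+j.
\]
Hence \(s\leq j+b+1+Z/j\), which proves \eqref{eq: x}.

Finally, one has \(bj+Z\leq2jQ\), \(bk\leq Qq\) and \(b(b+1+Z/j)\leq Q^{2}\leq Qq\). By \eqref{eq: x} and \eqref{eq: Q},
\[
\delta(1-\theta)=x+Z\leq Q(q+2j)\leq q(q+2j)(1-\theta).
\]
Since \(\theta<1\), this is a contradiction.
\end{proof}

This proves the first assertion of Main Theorem II, and its first special case is \(t=2\). For the second special case, the value \(k=1\) is covered by Main Theorem I. If \(k\geq2\), take \(t=\lceil\sqrt k\rceil\). Then \((t+3)k\leq27k^{3/2}\), and
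\[
\Big(1+\frac1t\Big)^{2}k^{2}+10(t+1)k\leq k^{2}+12k^{3/2}+21k\leq k^{2}+27k^{3/2}.
\]

\subsection{Families which do not split}
\label{sse: examples}
The upper bound of Main Theorem III has just been proved. The lower bound follows from the next statement. Its second case rests on an identity going back to Molluzzo and to Newman and Slater \cite{NS}; see also \cite{GH}.

\begin{proposition}
Let \(1\leq p\leq N-1\), and let \(\delta=N\) or \(\delta=\lfloor(k+1)^{2}/4\rfloor\). There is a non-degenerate holomorphic map \(\C\times\B^{p-1}\to H\) whose image lies in no hypersurface \(\{\sum a_{i}X_{i}^{\delta}=0\}\) other than \(H\).
\end{proposition}
\begin{proof}
If \(\delta=N\), then \(H\) is a Fano manifold. Any finite subset of \(H\) therefore lies on a free rational curve \cite[Theorems V.2.13 and IV.3.9]{Kollar}. Take such a curve through \(N\) points whose vectors \((X_{i}^{\delta})_{i}\) are linearly independent. The pull-back of the tangent bundle of \(H\) to this curve is globally generated, and its deformations are unobstructed. So the curve belongs to a non-degenerate family with \(p-1\) parameters.

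In the second case, write \(\delta=ab\) with \(a,b\in\N_{\geq1}\) and \(a+b=k+1\). The identity
\[
\sum_{\omega^{a}=1}(1+\omega z^{b})^{\delta}=a\sum_{l=0}^{b}\binom{\delta}{al}(z^{l})^{\delta}
\]
has \(k+2\) terms. It can be written \(\varphi_{0}^{\delta}+\dotsb+\varphi_{k+1}^{\delta}=0\), where the \(\varphi_{i}\) are polynomials and \(\varphi_{0}\) is a non-zero constant. Up to a scalar, there is no other linear relation between these terms. Indeed, let \(\alpha_{\omega}\) be the coefficient of \((1+\omega z^{b})^{\delta}\) in a relation. The coefficients of \(z^{b},\dotsc,z^{(a-1)b}\) give \(\sum\alpha_{\omega}\omega^{i}=0\) for \(1\leq i<a\). So the \(\alpha_{\omega}\) are all equal, and they determine the relation.

Let \(y\) run over a small ball in the smooth affine hypersurface \(\{y_{1}^{\delta}+\dotsb+y_{p}^{\delta}=1\}\), and put
\[
f(z,y)\bydef[y_{1}\varphi_{0}:\dotsb:y_{p}\varphi_{0}:\varphi_{1}(z):\dotsb:\varphi_{k+1}(z)]\in H.
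\]
Near a general point, \(f(z,y)\) determines \(z\) and then \(y\), so \(f\) is non-degenerate. Consider a linear relation between the \(\delta\)th powers of its coordinates. Fixing \(y\) shows that the last \(k+1\) coefficients have a common value, and that \(\sum\alpha_{i}y_{i}^{\delta}\) equals this value, where \(\alpha_{1},\dotsc,\alpha_{p}\) are the first \(p\) coefficients. Letting \(y\) vary shows that all the coefficients are equal.
\end{proof}

The second construction works with any entire curve in the Fermat hypersurface of \(\P^{k+1}\) whose terms satisfy a single linear relation. For such curves, Cartan's theorem gives \(\delta\leq k(k+2)\), and this is the origin of the term \(k^{2}\) in our bounds. Main Theorem II answers the following question positively up to an error \(O(k^{3/2})\), and we leave its exact form open.

\begin{question}
Does every non-degenerate holomorphic map \(\C\times\B^{p-1}\to H\) split when \(\delta>\max\{N+1,\,k(k+2)\}\)?
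\end{question}

\appendix

\section{Nevanlinna theory on polydiscs}
\label{app: Nevanlinna}
Here we prove Proposition~\ref{prop: average}. Value distribution on polydiscs is developed in \cite{Stoll}. The little that we need follows from the case of one variable.

For \(r\geq1\), let \(\TT_{r}\subset Y\) be the torus centred at the origin with radii \((r,2-\frac1r,\dotsc,2-\frac1r)\), and let \(\int_{\TT_{r}}\) denote the mean over it. Recall that the mean of a plurisubharmonic function over a torus is non-decreasing in each radius. Define a measure \(\mu_{r}\) on the set of places as follows. On infinite places, it is the Haar probability measure of \(\TT_{r}\). A finite place \(v\) has mass
\[
\int_{\TT_{r}}\log|\pi_{v}|-\int_{\TT_{1}}\log|\pi_{v}|\geq0.
\]
This mass vanishes unless \(v\) meets the closed polydisc bounded by \(\TT_{r}\), and only finitely many \(v\) do so. Factoring these out of \(h\in\MM^{*}\) gives Jensen's formula
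\begin{equation}
\label{eq: Jensen}
\int\log|h|_{v}\,d\mu_{r}(v)=\int_{\TT_{1}}\log|h|.
\end{equation}

Put \(T_{h}(r)\bydef\int\log^{+}|h|_{v}\,d\mu_{r}\). Write \(h=h_{1}/h_{2}\), where \(h_{1}\) and \(h_{2}\) are holomorphic without common divisor, and let \(\psi\bydef\log\max(|h_{1}|,|h_{2}|)\). By \eqref{eq: Jensen}, the difference \(T_{h}(r)-\int_{\TT_{r}}\psi\) is constant, so \(T_{h}\) is non-decreasing. We claim that for \(1\leq r<r'\),
\begin{equation}
\label{eq: LLD}
\int_{\TT_{r}}\log^{+}\Big|\frac{\partial_{a}h}{h}\Big|\leq\log\big(1+T_{h}(r')\big)+\log\frac{r'^{2}}{r'-r}+C_{h}.
\end{equation}

We use the estimate of Gol'dberg and Grinshtein \cite{GG}: if \(\varphi\) is meromorphic near \(\{|z|\leq\rho'\}\), with \(\varphi(0)=1\) and \(0<\rho<\rho'\), then in the usual notation
\[
m\Big(\rho,\frac{\varphi'}{\varphi}\Big)\leq\log^{+}\frac{\rho'\,T(\rho',\varphi)}{\rho(\rho'-\rho)}+6.
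\]
After multiplying \(h\) by a power of \(z_{a}\), we may suppose that \(h_{1}h_{2}\) is not identically zero on \(\{z_{a}=0\}\). This changes \(\partial_{a}h/h\) by a bounded term on \(\TT_{r}\), and does not increase \(\psi\) on \(\TT_{r'}\). Let \(\rho\) and \(\rho'\) be the \(a\)th radii of \(\TT_{r}\) and \(\TT_{r'}\), so that \(\frac{\rho'}{\rho(\rho'-\rho)}\leq\frac{2r'^{2}}{r'-r}\). Fix the other variables on their circles in \(\TT_{r}\), and let \(\varphi\) be the function \(z_{a}\mapsto h\), divided by its value at \(0\). Jensen's formula in one variable and the submean inequality for \(\psi\) give
\[
T(\rho',\varphi)\leq2\int_{|z_{a}|=\rho'}\psi-\log|h_{1}h_{2}|\Big|_{z_{a}=0}.
\]
The mean of the right side over the other variables is at most \(2T_{h}(r')+O(1)\). The concavity of \(\log(1+\cdot)\) now gives \eqref{eq: LLD}.

Let \(T_{f}(r)\bydef\int_{\TT_{r}}\log\max_{i}|f_{i}|\). By \eqref{eq: Jensen}, one has \(\int\lambda_{i}\,d\mu_{r}=T_{f}(r)+O(1)\). Up to a constant, \(T_{f}\) dominates the characteristic function of the transcendental curve \(f(\cdot,0)\), so \(\log r=o(T_{f}(r))\). By Borel's growth lemma, there is a sequence \(r_{\nu}\to\infty\) such that, with \(A_{\nu}\bydef T_{f}(r_{\nu})\), one has \(T_{f}(r_{\nu}+1/A_{\nu})\leq2A_{\nu}\).

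Let \(K\) be the set of \(h\in\MM\) such that \(T_{h}(r_{\nu}+\varepsilon/A_{\nu})=O(A_{\nu})\) for some \(\varepsilon>0\). It is a field, and it contains \(\C\) and the \(f_{i}/f_{j}\). For \(h\in K^{*}\), the left side of \eqref{eq: LLD} is \(o(A_{\nu})\) when \(r_{\nu}\leq r\leq r_{\nu}+\varepsilon/(2A_{\nu})\). Since
\[
T_{\partial_{a}h}(r)\leq2T_{h}(r)+\int_{\TT_{r}}\log^{+}\Big|\frac{\partial_{a}h}{h}\Big|,
\]
the field \(K\) is stable under the derivations.

Finally, fix a non-principal ultrafilter on \(\N\). For a moderate function \(\varphi\), the sequence \(A_{\nu}^{-1}\int\varphi\,d\mu_{r_{\nu}}\) is bounded, and we define \(\av{\varphi}\) as its limit along the ultrafilter. Properties (i) and (ii) follow from \eqref{eq: Jensen}, and (iii) follows from \eqref{eq: LLD}. \qed

\section{Instability flags}
\label{app: Kempf}
Here we prove Lemma~\ref{lemma: Kempf}, by the method of \cite{RR} and \cite{Chen}.

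The group \(GL(E_{1})\times GL(E_{2})\times GL(E_{3})\) contains the scalars, so \(\Phi\) is unstable for it. We use two classical results. An optimal destabilizing one-parameter subgroup can be chosen over \(K\) \cite[Theorem 4.2]{Kempf}. The component of lowest weight of \(\Phi\) is then semistable for the Levi subgroup, after a twist by the corresponding character \cite[Proposition 1.12]{RR}. In bases diagonalizing it, the optimal subgroup is proportional to the point \(\beta\) nearest to the origin in the convex hull of the weights of \(\Phi\). Each of these weights is a triple of coordinate vectors.

Explicitly, we get bases \((e_{l,i})_{i}\) of the \(E_{l}\), and rational numbers \(\beta_{l,i}\geq0\) with \(\sum_{i}\beta_{l,i}=1\) for each \(l\), with the two properties below. A \textsl{block} \(B\) is the set of basis vectors of one \(E_{l}\) on which \(\beta\) takes a given value \(\beta_{B}\).
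\begin{enumerate}[(i)]
\item The coordinate \(\Phi_{i_{1}i_{2}i_{3}}\) vanishes if \(\beta_{1,i_{1}}+\beta_{2,i_{2}}+\beta_{3,i_{3}}<|\beta|^{2}\). Let \(\Phi_{0}\) be the part of \(\Phi\) on which equality holds.
\item There is a homogeneous polynomial \(P\) of degree \(d\geq1\) such that \(P(\Phi_{0})\neq0\), and such that \(P\) is multiplied by \(\prod_{B}\det(h_{B})^{d\beta_{B}}\) under the action of a block diagonal matrix \((h_{B})\).
\end{enumerate}
The space of these semi-invariants is defined over \(\mathbb{Q}\), so we may take \(P\) with rational coefficients.

Let \(E_{l}(u)\) be the span of the \(e_{l,i}\) with \(\beta_{l,i}>u\). Then \(\int_{0}^{\infty}\dim E_{l}(u)\,du=1\). Denote by \(\mathrm{gr}_{B}\) the graded piece corresponding to a block \(B\), and by \(e_{B}\) the exterior product of the vectors of \(B\). By (i) and (ii), the non-zero element
\[
\sigma\bydef P(\Phi_{0})\bigotimes_{B}e_{B}^{\otimes d\beta_{B}}\in\bigotimes_{B}(\det\mathrm{gr}_{B})^{\otimes d\beta_{B}}
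\]
is given by the same formula in all bases adapted to the filtrations.

Now fix metrized structures on the \(E_{l}\). At each place, compute \(\sigma\) in adapted bases which are bases of the lattices, or which are orthonormal. This gives \(\|\sigma\|_{v}\leq\|\Phi\|_{v}^{d}\) at finite places, and \(\|\sigma\|_{v}\leq C\|\Phi\|_{v}^{d}\) at infinite places. If \(\av{\log^{+}\|\Phi\|}=0\), we conclude that
\[
\sum_{l=1}^{3}\int_{0}^{\infty}\deg E_{l}(u)\,du=\sum_{B}\beta_{B}\deg\mathrm{gr}_{B}=-\frac1d\av{\log\|\sigma\|}\geq0.
\]
This proves the lemma. \qed

\end{document}
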